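\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{The radius of regular convergence on infinite dimensional Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the best lower bound $\kappa(E)$ for the radius of regular convergence divided by the radius of convergence, taken over regular holomorphic functions on a complex Banach lattice $E$. We show that AL-spaces have the largest Bohr radii among all infinite dimensional Banach lattices and that the values of $\kappa$ form exactly the set $[0,\kappa_1]\cup\{1\}$, where $\kappa_1=\kappa(\ell_1)=0.4023\ldots$ and the value $1$ occurs only in finite dimensions. We determine all Lorentz spaces $d(w,1)$ and all Orlicz sequence spaces for which $\kappa>0$, and for slowly varying weights we prove that $\kappa(d(w,1))=\kappa_1\liminf_n w_{2^{2^n}}/w_n$. We also show that $\kappa$ is positive on a reflexive space, namely Tsirelson's space.
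\end{abstract}

{\footnotesize\noindent{\bf Keywords:} Holomorphic function; Banach lattice; Regular polynomial; Bohr radius; Lorentz space; Tsirelson's space.\\
{\bf MSC(2020):} Primary 46G20; 46B42; Secondary 32A05; 46B45.\par}

\section{Introduction}

The purpose of this paper is to find out how far apart the two radii of convergence of a regular holomorphic function can be, and how this depends on the underlying Banach lattice. Boyd, Ryan and Snigireva \cite{BRS} introduced the radius of regular convergence $|r|(f,a)$ of such a function on a complex Banach lattice $E$. They compared it with the usual radius $r(f,a)$ through the homogeneous Bohr radii $K_m(B_E)$, proving the sharp inequalities
\begin{equation}\label{BRS}
\kappa(E)\,r(f,a)\le |r|(f,a)\le r(f,a),\qquad\text{where}\quad \kappa(E)=\liminf_{m\to\infty}K_m(B_E).
\end{equation}
To use (\ref{BRS}) one has to know $\kappa(E)$. It is shown in \cite{BRS} that this constant is $1$ in finite dimensions and $0$ for $\ell_p$, $1<p<\infty$, and it is asked whether the estimate $\kappa(\ell_1)\ge 1/e$ is sharp.

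Wang \cite{Wang} has recently found the optimal constant for $\ell_1$. He has also answered a question of Lempert, formulated in \cite{DMP}, by producing a space with a symmetric basis, not isomorphic to $\ell_1$, on which every holomorphic function has an absolutely convergent monomial expansion. This space has $\kappa>0$. It is a modification of an example of Defant and Kalton \cite{DK} on which every polynomial is regular, and it can be made as close to $\ell_1$ as we please. These results leave open which of the familiar spaces have $\kappa>0$, how far from $\ell_1$ such a space can be, and which values $\kappa$ can take.

Section 2 contains the definitions and two lemmas. In Section 3 we prove a necessary condition, valid in every Banach lattice, for the positivity of a single Bohr radius of degree at least two. We deduce that $K_m(B_E)\le K_m(B_{\ell_1})$ for every $m$ and every infinite dimensional $E$.

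Section 4 contains the main computation. We show that the necessary condition is sufficient for Lorentz spaces $d(w,1)$ and for Orlicz sequence spaces. For a slowly varying weight we obtain the exact constant,
$$
\kappa(d(w,1))=\kappa_1\liminf_{n\to\infty}\frac{w_{2^{2^n}}}{w_n},\qquad \kappa_1=0.4023\ldots.
$$
The double exponential is the threshold at which a dense hypergraph must contain large complete multipartite subgraphs. The case $w\equiv1$ gives $\kappa(\ell_1)$, whose determination is due to Wang. It follows that the constants occurring in (\ref{BRS}) are precisely $1$ and the numbers in $[0,\kappa_1]$, and that equality of the two radii characterizes finite dimensional lattices.

In Section 5 we prove that $\kappa$ is positive on Tsirelson's space, so that Lempert's question has a negative answer even among reflexive spaces. Finally, in Section 6 we show that AL-spaces are characterized, up to isomorphism, by the condition $\kappa(\ell_1(E))>0$. We do not obtain a geometric description of all lattices with $\kappa>0$.

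Background on Banach lattices can be found in \cite{LT,MN}, and on Tsirelson's space in \cite{CS}.

\section{Regular polynomials and disjoint functionals}

All Banach lattices are complex and non-zero, and all polynomials are scalar valued. We write $B_E$ for the closed unit ball of $E$ and $B_E^+$ for its positive part. Let $P=\widehat A$ be a regular $m$-homogeneous polynomial with symmetric $m$-linear form $A$. Its modulus is given, for $x\ge0$, by
\begin{equation}\label{mod}
|P|(x)=\sup\Bigl\{\sum_{i_1,\dots,i_m}|A(x_{i_1},\dots,x_{i_m})| : x=x_1+\dots+x_N,\ x_i\ge0\Bigr\}.
\end{equation}
This is the formula of Bu and Buskes \cite{BB}, with the partitions in the $m$ variables replaced by a common refinement; its proof applies to complex scalars as well. The regular norm is $\|P\|_r=\sup\{|P|(x):x\in B_E^+\}$. If $\sum P_m$ is the Taylor series of $f$ at $a$, then
$$
r(f,a)^{-1}=\limsup_m\|P_m\|^{1/m},\qquad |r|(f,a)^{-1}=\limsup_m\|P_m\|_r^{1/m}.
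$$
Let $\chi_m(E)\in[1,\infty]$ be the supremum of $\|P\|_r/\|P\|$ over all non-zero regular $m$-homogeneous polynomials on $E$. The $m$-th Bohr radius is $K_m(B_E)=\chi_m(E)^{-1/m}$. Passing to a $C$-equivalent lattice norm changes it by a factor of at most $C$.

If the order of $E$ comes from a $1$-unconditional basis $(e_i)$, then $|P|$ is obtained by taking absolute values of the monomial coefficients of $P$, and $P$ is regular exactly when its monomial expansion converges absolutely at each point \cite{GR}. In this case $\chi_m(E)$ can be computed on finitely supported vectors, and if it is finite then every continuous $m$-homogeneous polynomial is regular.

\begin{lemma}\label{quot}
Let $u_1,\dots,u_N\in E'$ be positive, non-zero and pairwise disjoint, and put $Uz=(u_i(z))_{i\le N}$. For every $m$-homogeneous polynomial $Q$ on $\C^N$, the polynomial $Q\circ U$ is regular and $|Q\circ U|(x)\ge|Q|(Ux)$ for $x\ge0$. If $X$ is $\C^N$ with the norm dual to $a\mapsto\|\sum|a_i|u_i\|$, then $\chi_m(X)\le\chi_m(E)$.
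\end{lemma}

\begin{proof}
The polynomial $Q\circ U$ is a linear combination of products of positive functionals, so it is regular. Let $x\ge0$ and $\eta>0$. As $\sum u_i=\bigvee u_i$, the Riesz--Kantorovich formula gives $x=\sum x_i$, with $x_i\ge0$ and $\sum u_i(x_i)>\sum u_i(x)-\eta$. Hence every coordinate of $Ux_i-u_i(x)e_i$ has modulus less than $\eta$. We use this decomposition in (\ref{mod}) and let $\eta\to0$ to get $|Q\circ U|(x)\ge|Q|(Ux)$.

The map $U\colon E\to X$ is a contraction, so $\|Q\circ U\|\le\|Q\|$. The set of $t\in\C^N$ such that $|t|\le Ux$ for some $x\in B_E^+$ is absolutely convex and has support function $\|\sum|a_i|u_i\|$. It is therefore dense in $B_X$, and so $\|Q\circ U\|_r\ge\|Q\|_r$.
\end{proof}

\begin{lemma}\label{degree}
If the order of $X$ comes from a finite or infinite $1$-unconditional basis, then $\chi_l(X)\le2^m\chi_m(X)$ for $l\le m$.
\end{lemma}

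\begin{proof}
We may assume that $\|e_1\|=1$. Given a regular $P$ of degree $l$, let $Q(z)=z_1^{m-l}P(z)$. Then $\|Q\|\le\|P\|$ and $|Q|((x+e_1)/2)\ge2^{-m}|P|(x)$ for $x\in B_X^+$.
\end{proof}

\section{The Bohr radius on infinite dimensional Banach lattices}

Upper bounds for Bohr radii usually come from the Kahane--Salem--Zygmund inequality; see \cite{DGM}. That inequality loses a power of the number of variables, which we cannot afford. Combining its proof with Maurey's empirical method \cite{Pisier} reduces the loss to a logarithm. We write $\sigma_m$ for the $m$-th elementary symmetric polynomial and $z^S=\prod_{i\in S}z_i$.

\begin{lemma}\label{random}
Let $2\le m\le N$ and let $k\ge m^2$ be an integer. There are signs $\varepsilon_S$ such that $P(z)=\sum_{|S|=m}\varepsilon_Sz^S$ satisfies, for all $z\in\C^N$,
$$
|P(z)|^2\le128\,k\log(4mN)\ \sigma_m\Bigl(\bigl(|z_i|^2+|z_i|\,\|z\|_1/k\bigr)_{i\le N}\Bigr).
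$$
\end{lemma}

\begin{proof}
Let $D=\{\omega e_i:\omega^{4m}=1,\ i\le N\}$ and let $V$ be the set of sums of $k$ elements of $D$, so that $|V|\le(4mN)^k$. For independent random signs, Hoeffding's inequality applied to real and imaginary parts gives
\begin{equation}\label{hoef}
\Pr\Bigl(\Bigl|\sum\varepsilon_jc_j\Bigr|>t\|c\|_2\Bigr)\le4e^{-t^2/4}.
\end{equation}
Taking $t^2=8k\log(4mN)$, we find signs for which $|P(v)|^2\le t^2\sigma_m((|v_i|^2)_i)$ for every $v\in V$.

By homogeneity we may suppose that $\|z\|_1=1$. The convex hull of the $4m$-th roots of unity contains the disc of radius $c=\cos(\pi/4m)$. So $cz=\Ex Y$ for a random element $Y$ of $D$ which is a multiple of $e_i$ with probability $|z_i|$. Let $v$ be the sum of $k$ independent copies of $Y$, and write $(k)_j=k(k-1)\cdots(k-j+1)$. The symmetric form of $P$ vanishes when two arguments are multiples of the same $e_i$, and so $\Ex P(v)=(k)_mc^mP(z)$. Since $(k)_m\ge k^m/2$ and $c^m\ge1/2$,
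$$
|P(z)|^2\le16\,t^2k^{-2m}\,\Ex\,\sigma_m((|v_i|^2)_i).
$$
Now $|v_i|\le n_i$, where $n_i$ counts the copies that are multiples of $e_i$. These multinomial variables satisfy $\Ex\prod(n_i)_{a_i}=(k)_{\sum a_i}\prod|z_i|^{a_i}\le\prod(k|z_i|)^{a_i}$. Writing $n_i^2=(n_i)_2+n_i$, we get $\Ex\prod_{i\in S}n_i^2\le\prod_{i\in S}(k^2|z_i|^2+k|z_i|)$, and the result follows.
\end{proof}

\begin{theorem}\label{nec}
Let $E$ be a Banach lattice with $K_m(B_E)>0$ for some $m\ge2$. Then there is a constant $C$ such that, for every $n$ and all pairwise disjoint positive $u_1,\dots,u_N\in E'$ with $N\le2^n$,
\begin{equation}\label{R}
\Bigl\|\sum_{i=1}^Nu_i\Bigr\|\le C\max_{|S|\le n}\Bigl\|\sum_{i\in S}u_i\Bigr\|.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $N\ge2$ and that no $u_i$ is zero. Let $X$ be as in Lemma~\ref{quot}. By Lemmas~\ref{quot} and~\ref{degree}, $\chi_2(X)\le\chi$, where $\chi=2^m\chi_m(E)$. Let $a$ be the left side of (\ref{R}) and $b$ the maximum on the right. Then $a=\max_{z\in B_X}\|z\|_1$, and the moduli of any $n$ coordinates of a vector in $B_X$ have sum at most $b$.

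Put $L=\lceil(112\chi)^2\rceil$ and $k=Ln$, and let $P$ be the $2$-homogeneous polynomial given by Lemma~\ref{random}. Write $z\in B_X$ as $z'+z''$, where $z'$ consists of the $k$ largest coordinates. Then $\|z'\|_1\le Lb$ and $\|z''\|_\infty\le a/k$. Since $\log(8N)\le3n$,
$$
|P(z'')|^2\le128k\cdot3n\cdot\tfrac12\bigl(2a^2/k\bigr)^2=768\,a^4/L .
$$
Also $|P(z)-P(z'')|\le\|z'\|_1\|z\|_1\le Lab$. Thus $\|P\|\le28a^2/\sqrt L+Lab$.

If $x\in B_X^+$ and $\|x\|_1=a$, then $|P|(x)=\frac12(a^2-\|x\|_2^2)\ge\frac12a(a-b)$. From $\|P\|_r\le\chi\|P\|$ we obtain $a-b\le a/2+2\chi Lb$. So (\ref{R}) holds with $C=2+4\chi L$.
\end{proof}

Let $\Lambda_E(n)$ be the supremum of $\|u_1+\dots+u_n\|$ over pairwise disjoint $u_i\in B_{E'}^+$. If $x_1,\dots,x_n\ge0$, then
\begin{equation}\label{Lambda}
\sum\|x_i\|\le\Lambda_E(n)\Bigl\|\sum x_i\Bigr\|.
\end{equation}
Indeed, if $v_i\in B_{E'}^+$ norms $x_i$, then $\bigvee v_i$ is a sum of disjoint functionals $u_i$ with $0\le u_i\le v_i$, because $E'$ is Dedekind complete. So $\Lambda_E$ measures the distance from an AL-space. When $E$ has a normalized $1$-symmetric basis, we put
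$$
\lambda(n)=\Bigl\|\sum_{i\le n}e_i^*\Bigr\|=n\Big/\Bigl\|\sum_{i\le n}e_i\Bigr\| .
$$
This is a non-decreasing function with $\lambda(n)\le\Lambda_E(n)$. Let $\log^*n$ be the number of applications of $\log_2$ needed to bring $n$ down to $1$ or less.

\begin{corollary}\label{neccor}
Suppose that $K_m(B_E)>0$ for some $m\ge2$, and let $C$ be as in Theorem~\ref{nec}.
\begin{itemize}
\item[(a)] $\Lambda_E(2^n)\le C\Lambda_E(n)$ and $\Lambda_E(n)\le C^{\log^*n}$ for all $n$.
\item[(b)] If $E$ has a normalized $1$-symmetric basis, then $\lambda(2^n)\le C\lambda(n)$ for all $n$.
\end{itemize}
\end{corollary}

Both parts are immediate from (\ref{R}). Part (a) strengthens the observation in \cite[Section~7]{DMP} that sequence spaces with everywhere convergent monomial expansions are close to $\ell_1$. We shall see in Section 4 that its order of growth is attained.

Our next result shows that $\ell_1$ is extremal. The use of finite dimensional $\ell_p$-sublattices in questions of regularity goes back to Cartwright and Lotz \cite{CL}.

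\begin{theorem}\label{extremal}
If $E$ is an infinite dimensional Banach lattice, then $K_m(B_E)\le K_m(B_{\ell_1})$ for every $m$. Equality holds when $E$ is an AL-space.
\end{theorem}

\begin{proof}
We may take $m\ge2$. The lattice $E'$ contains an infinite disjoint sequence of positive unit vectors. By Krivine's theorem \cite{Krivine}, there is $q\in[1,\infty]$ such that, for all $N$ and $\eta>0$, this sequence has $N$ successive blocks which are $(1+\eta)$-equivalent to the unit vector basis of $\ell_q^N$. Taking moduli, we may assume that the blocks are positive. If $q<\infty$, then (\ref{R}) fails and $K_m(B_E)=0$. If $q=\infty$, Lemma~\ref{quot} gives $\chi_m(E)\ge(1+\eta)^{-m}\chi_m(\ell_1^N)$ for all $N$ and $\eta$, so $\chi_m(E)\ge\chi_m(\ell_1)$.

Now let $E$ be an AL-space, let $P=\widehat A$ be regular, and write $x\in B_E^+$ as a sum of non-zero positive vectors $x_1,\dots,x_N$. The polynomial $Q(t)=P(\sum t_ix_i/\|x_i\|)$ on $\ell_1^N$ satisfies $\|Q\|\le\|P\|$. As $\sum\|x_i\|\le1$,
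$$
\sum|A(x_{i_1},\dots,x_{i_m})|=|Q|(\|x_1\|,\dots,\|x_N\|)\le\chi_m(\ell_1)\|P\|.
$$
By (\ref{mod}), $\chi_m(E)\le\chi_m(\ell_1)$.
\end{proof}

\section{The Bohr radius on Lorentz spaces}

Let $1=w_1\ge w_2\ge\dots>0$ and $W(n)=w_1+\dots+w_n$. The Lorentz space $d(w,1)$ is the completion of the finitely supported sequences in the norm $\|z\|=\sum z_i^*w_i$, where $(z_i^*)$ is the decreasing rearrangement of $(|z_i|)$. We allow $w\equiv1$. Here $\lambda(n)=n/W(n)\le n$, and we put $\lambda(t)=\lambda(\lfloor t\rfloor)$ for real $t\ge1$. For every $p\in\N$,
\begin{equation}\label{lor}
\sum_{i\le p}z_i^*\le\lambda(p)\|z\|\qquad\text{and}\qquad\|z\|\le\frac{\|z\|_1+p\|z\|_\infty}{\lambda(p)}.
\end{equation}
The first is Chebyshev's sum inequality. The second follows from $\|z\|\le w_p\|z\|_1+W(p)\|z\|_\infty$.

Let $\alpha=0.7968\ldots$ be the solution of $1-\alpha=e^{-2\alpha}$ in $(0,1)$, and put
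$$
\kappa_1=\sqrt{\alpha(1-\alpha)}=0.4023\ldots.
$$
This number arises in two ways. First, the only critical point of $s^{-1}\log(1+s^2)$ on $(0,\infty)$ is given by $s^2/(1+s^2)=\alpha$, and so
\begin{equation}\label{log}
\log(1+s^2)\le2\kappa_1s\qquad(s\ge0).
\end{equation}
Second, let $k(l)=\lceil l/\alpha\rceil$, so that $l\le k(l)\le2l$, and let
$$
\gamma_0=1,\qquad\gamma_l=\frac{k(l)^l}{l!}\binom{k(l)}{l}^{-1/2}.
$$
By Stirling's formula, $\binom{k(l)}{l}^{1/l}\to\alpha^{-1}(1-\alpha)^{-(1-\alpha)/\alpha}=\alpha^{-1}e^{2(1-\alpha)}$. Hence
\begin{equation}\label{gamma}
\lim_{l\to\infty}\gamma_l^{1/l}=e^\alpha/\sqrt\alpha=1/\kappa_1 .
\end{equation}

The behaviour of the weight enters through the numbers
$$
\rho_0=\limsup_{n\to\infty}\frac{\lambda(2^n)}{\lambda(n)},\qquad\rho(c)=\limsup_{n\to\infty}\frac{\lambda(2^{2^{cn}})}{\lambda(n)}\quad(c>0).
$$
We put $\rho^-=\inf_c\rho(c)$ and $\rho^+=\sup_c\rho(c)$. Since $2^n\le2^{2^{cn}}\le2^{2^{2^n}}$ for large $n$,
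\begin{equation}\label{rhos}
\rho_0\le\rho^-\le\rho^+\le\rho_0^3 .
\end{equation}

\begin{proposition}\label{upper}
For every weight $w$ we have $\kappa(d(w,1))\le\kappa_1/\rho^-$.
\end{proposition}

\begin{proof}
If $\rho_0=\infty$, then $\kappa(d(w,1))=0$ by Corollary~\ref{neccor}. So we may assume that there is $D\ge1$ with $\lambda(2^{2^n})\le D\lambda(n)$ for all $n$. Fix $0<\delta<1$. For large $n$ put
$$
m=\lfloor\delta n\rfloor,\qquad N=\lfloor2^{2^{\delta^2n}}\rfloor,\qquad k=n^2,
$$
and let $P$ be the polynomial of Lemma~\ref{random} in the first $N$ coordinates.

Let $\|z\|\le1$, with $z$ supported in $[1,N]$. Write $z=z'+z''$, where $z'$ consists of the $n$ largest coordinates. By (\ref{lor}),
$$
\|z'\|_1\le\lambda(n),\qquad\|z''\|_\infty\le\lambda(n)/n,\qquad\|z\|_1\le D\lambda(n).
$$
Put $b_i=|z_i|^2+|z_i|\|z\|_1/k$. For $s>0$ we use (\ref{log}) on the coordinates of $z'$, and $\log(1+t)\le t$ otherwise, to obtain
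\begin{align*}
s^{2m}\sigma_m((b_i))\le\prod_i(1+s^2b_i)&\le\exp\bigl(2\kappa_1s\|z'\|_1+s^2\|z''\|_2^2+s^2\|z\|_1^2/k\bigr)\\
&\le\exp\bigl(2\kappa_1s\lambda(n)+2D^2s^2\lambda(n)^2/n\bigr).
\end{align*}
Take $s=m/(\kappa_1\lambda(n))$. Since $m/n\le\delta$ and $\log N\le2^{\delta(m+1)}$, Lemma~\ref{random} gives, as $n\to\infty$,
$$
\|P\|^{1/m}\le(1+o(1))\,2^{\delta/2}e^{D^2\delta/\kappa_1^2}\,\frac{e\kappa_1\lambda(n)}{m}.
$$
Evaluating $|P|$ at the unit vector $W(N)^{-1}\one_{[1,N]}$, we get
$$
\|P\|_r^{1/m}\ge\binom Nm^{1/m}W(N)^{-1}=(1+o(1))\frac{e\lambda(N)}{m}.
$$
Therefore $\kappa(d(w,1))\le2^{\delta/2}e^{D^2\delta/\kappa_1^2}\kappa_1/\rho(\delta^2)$. Now let $\delta\to0$.
\end{proof}

For the opposite inequality we need the theorem of Erd\H os \cite{Erdos} on complete multipartite hypergraphs. We include the usual proof, since our sets have very different sizes.

\begin{lemma}\label{box}
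Let $0<\eta\le1/2$ and let $G$ be a subset of density at least $\eta$ in a product $\Omega_1\times\dots\times\Omega_k$ of finite sets. Let $s_1,\dots,s_k\in\N$ and suppose that, for each $j$,
$$
s_j=1\qquad\text{or}\qquad|\Omega_j|\ge2s_j\,\eta^{-2^{j-1}s_1\cdots s_{j-1}}.
$$
Then $G$ contains a product $B_1\times\dots\times B_k$ with $|B_j|=s_j$.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k>1$, choose a subset $B_1\subset\Omega_1$ of size $s_1$ uniformly at random, and let $G'$ be the set of $\omega\in\Omega_2\times\dots\times\Omega_k$ such that $B_1\times\{\omega\}\subset G$. If $s_1=1$, the expected density of $G'$ is at least $\eta$. Otherwise, let $g(\omega)$ be the density of the fibre of $G$ over $\omega$. Then $\omega\in G'$ with probability at least $(g(\omega)-s_1/|\Omega_1|)_+^{s_1}$, and by Jensen's inequality the expected density of $G'$ is at least $(\eta/2)^{s_1}$. In either case some choice of $B_1$ gives density at least $\eta^{2s_1}$, and the induction hypothesis applies to $G'$.
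\end{proof}

\begin{proposition}\label{lower}
For every weight $w$ we have $\kappa(d(w,1))\ge\kappa_1/\rho^+$.
\end{proposition}

\begin{proof}
We may assume that $\rho^+<\infty$. Fix $L\in\N$ and $0<\delta<1/(2L)$. For large $m$ put
$$
q=\lceil\delta m\rceil,\qquad n=Lq\le m,\qquad d=(L+1)n,\qquad\Theta=\sup_{t\in\N}\frac{\lambda(2^{2^{11mt}})}{\lambda(qt)}.
$$
Then $\Theta\ge1$ and $\limsup_m\Theta\le\rho(11/\delta)\le\rho^+$. Let $P=\widehat A$ be a regular $m$-homogeneous polynomial with $\|P\|=1$, and let $x\ge0$ be finitely supported with $\|x\|\le1$. We shall estimate $|P|(x)$. By symmetry we may suppose that $x$ is non-increasing.

\medskip\noindent{\it Step 1: writing $x$ as an expectation.}
Let $f_N=W(N)^{-1}\one_{[1,N]}$. Summation by parts gives $x=\sum\nu_Nf_N$, with $\nu_N\ge0$ and $\sum\nu_N=\|x\|$. If $N>Ln$ and $M=\lceil N/n\rceil$, then $f_N\le(1+1/L)f_{nM}$. Since $|P|$ is increasing on the positive cone, we may replace $x$ by a larger vector of the form
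$$
x=x_0+\mu\sum_Mp_Mf_{nM},\qquad\|x_0\|+\mu\le1+1/L .
$$
Here $x_0\ge0$ is supported in $[1,Ln]$, $\mu\ge0$, and $(p_M)$ is a finitely supported probability vector.

For $1\le r\le n$ define a random vector $Y_r$ as follows. Choose $M$ with probability $p_M$, choose $i$ uniformly from the $M$ integers in $[1,nM]$ congruent to $r$ modulo $n$, and put $Y_r=\mu\lambda(nM)e_i/n$. For $1\le i\le Ln$, let $Y_{n+i}$ be the constant vector $x_0(i)e_i$. With $x_r=\Ex Y_r$ we have $x=x_1+\dots+x_d$, and so
\begin{equation}\label{multi}
|P|(x)=\sum_{l_1+\dots+l_d=m}\frac{m!}{l_1!\cdots l_d!}\,|A|(x_1^{l_1},\dots,x_d^{l_d}).
\end{equation}

\medskip\noindent{\it Step 2: sampling.}
Fix a term of (\ref{multi}). Put $k_r=k(l_r)$ and $k=\sum k_r$, so that $m\le k\le2m$. Let $y_1,\dots,y_k$ be independent random vectors, of which $k_r$ are copies of $Y_r/k_r$ for each $r$ with $l_r>0$. We write $r(j)=r$ if $y_j$ is such a copy. For any positive vectors $v_1,\dots,v_k$ define
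$$
F(v)=\bigl(m!\,A(v_S)\bigr)_{S\subset[1,k],\,|S|=m},\qquad v_S=(v_j)_{j\in S}.
$$
The entries of $F(v)$ are among the Fourier coefficients of $\omega\mapsto P(\sum\omega_jv_j)$ on the $k$-torus. By Bessel's inequality,
\begin{equation}\label{bessel}
\|F(v)\|_2\le\|v_1+\dots+v_k\|^m .
\end{equation}
There are $\prod\binom{k_r}{l_r}$ sets $S$ that contain, for each $r$, exactly $l_r$ indices $j$ with $r(j)=r$. Every $y_j$ is a non-negative multiple of a basis vector, so for each such $S$ independence gives
$$
\Ex|A(y_S)|=\Ex\,|A|(y_S)=\Bigl(\prod_rk_r^{-l_r}\Bigr)|A|(x_1^{l_1},\dots,x_d^{l_d}).
$$
Averaging over these sets and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{term}
\frac{m!}{l_1!\cdots l_d!}\,|A|(x_1^{l_1},\dots,x_d^{l_d})\le\gamma_{l_1}\cdots\gamma_{l_d}\ \Ex\|F(y)\|_2 .
\end{equation}

\medskip\noindent{\it Step 3: norms of averages over boxes.}
Condition on the values $M_j$ of $M$ used for those $y_j$ with $r(j)\le n$, and put $M_j=1$ for the other indices. Then $y_j=c_je_{i_j}$, where $c_j$ is a constant and $(i_j)$ is uniformly distributed on a product $\prod\Omega_j$ with $|\Omega_j|=M_j$.

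Let $R_t=2^{2^{10mt}}$ for $t\ge1$. Put $t_j=0$ if $M_j<R_1$, and $t_j=t$ if $R_t\le M_j<R_{t+1}$. For $\tau\ge1$, a {\it $\tau$-box} is a product $B=\prod B_j\subset\prod\Omega_j$ in which $|B_j|=2^{t_j}$ when $t_j\ge\tau$, and $|B_j|=1$ otherwise. Put $y_j^B=c_j|B_j|^{-1}\one_{B_j}$. We claim that every $\tau$-box satisfies
\begin{equation}\label{boxnorm}
\Bigl\|\sum_jy_j^B\Bigr\|\le b_\tau,\qquad\text{where}\quad b_1=\Bigl(1+\frac1L\Bigr)\Bigl(1+\frac4L\Bigr)\Theta,\quad b_\tau=m\tau b_1\ \ (\tau\ge2).
\end{equation}

The vectors with $r(j)>n$ have sum at most $x_0$. For $t\ge0$, let $J_t$ be the set of $j$ with $r(j)\le n$ and $t_j=t$, and put
$$
z_t=\sum_{j\in J_t}y_j^B,\qquad\theta_t=\sum_{j\in J_t}\frac1{nk_{r(j)}}.
$$
Then $\sum_t\theta_t\le1$. Put $p=q(t+1)$. For $j\in J_t$ we have
$$
\lambda(nM_j)\le\lambda(2^{2^{11m(t+1)}})\le\Theta\lambda(p),
$$
and hence $\|z_t\|_1\le\mu\Theta\lambda(p)\theta_t$.

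Suppose that $t=0$ or $t\ge\tau$. Then $|B_j|=2^t$ for $j\in J_t$. Vectors with different values of $r(j)$ are supported in different residue classes, so $\|z_t\|_\infty\le\mu\Theta\lambda(p)2^{-t}/n$. By (\ref{lor}),
$$
\|z_t\|\le\mu\Theta\bigl(\theta_t+(t+1)2^{-t}/L\bigr).
$$
If instead $1\le t<\tau$, then $\lambda(p)\le m\tau$, and so $\|z_t\|\le\|z_t\|_1\le\mu\Theta m\tau\theta_t$. Since $\sum_{t\ge0}(t+1)2^{-t}=4$, adding these estimates proves (\ref{boxnorm}).

\medskip\noindent{\it Step 4: the distribution of $F(y)$.}
The function $F$ takes its values in a complex Hilbert space of dimension at most $4^m$. Choose a $1/2$-net $\mathcal N$ in the unit sphere of this space with $|\mathcal N|\le2^{5\cdot4^m}$. For $\xi\in\mathcal N$ and $\tau\ge1$, let $G\subset\prod\Omega_j$ be the event
$$
\re\langle F(y),\xi\rangle>b_\tau^m .
$$
As $F$ is affine in each variable separately, its average over a box $B$ is $F(y^B)$. So (\ref{bessel}) and (\ref{boxnorm}) show that $G$ contains no $\tau$-box.

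It follows that $G$ has density less than $\eta_\tau=2^{-2^{4m\tau}}$. To see this, order the indices so that $t_1\le\dots\le t_k$ and let $s_j$ be the side lengths of a $\tau$-box. If $s_j>1$, then $t=t_j\ge\tau$ and
$$
2^{j-1}s_1\cdots s_{j-1}\le2^{(t+1)(j-1)}\le2^{4mt}.
$$
Thus the size required of $\Omega_j$ in Lemma~\ref{box}, with $\eta=\eta_\tau$, is at most $2^{t+1}2^{2^{8mt}}\le R_t\le M_j$. If $G$ had density at least $\eta_\tau$, it would therefore contain a $\tau$-box.

Every vector $v$ satisfies $\|v\|_2\le2\max_{\xi\in\mathcal N}\re\langle v,\xi\rangle$. Hence $\|F(y)\|_2>2b_\tau^m$ with conditional probability at most $2^{5\cdot4^m}\eta_\tau$. The conditional expectation of $\|F(y)\|_2$ is then at most
$$
2b_1^m\Bigl(1+\sum_{\tau\ge1}2^{5\cdot4^m-16^{m\tau}}\bigl(m(\tau+1)\bigr)^m\Bigr)\le4b_1^m
$$
for large $m$. This bound does not depend on the $M_j$, so $\Ex\|F(y)\|_2\le4b_1^m$.

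\medskip\noindent{\it Step 5: conclusion.}
By (\ref{gamma}) there is $C_L\ge1$ with $\gamma_l\le C_L\bigl((1+1/L)/\kappa_1\bigr)^l$ for all $l\ge0$. The number of terms in (\ref{multi}) is at most $\binom{m+d}{d}\le(1+1/L)^m(L+1)^d$. So (\ref{term}) gives
$$
\chi_m(d(w,1))\le4\bigl(C_L(L+1)\bigr)^d\Bigl(\frac{(1+1/L)^3(1+4/L)\,\Theta}{\kappa_1}\Bigr)^m .
$$
Here $d/m\to L(L+1)\delta$. We take $m$-th roots and let $m\to\infty$, then $\delta\to0$, and finally $L\to\infty$. This yields $1/\kappa(d(w,1))\le\rho^+/\kappa_1$.
\end{proof}

\begin{theorem}\label{lorentz}
Let $E=d(w,1)$. Then $\kappa_1/\rho^+\le\kappa(E)\le\kappa_1/\rho^-$. Moreover:
\begin{itemize}
\item[(a)] If $\sup_n\lambda(2^n)/\lambda(n)<\infty$, then $\inf_mK_m(B_E)>0$. Otherwise $K_m(B_E)=0$ for every $m\ge2$.
\item[(b)] $\kappa(E)=\kappa_1$ if and only if $\lambda(2^n)/\lambda(n)\to1$.
\item[(c)] If $w$ is slowly varying, that is, $w_{2n}/w_n\to1$, then
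$$
\kappa(E)=\kappa_1\liminf_{n\to\infty}\frac{w_{2^{2^n}}}{w_n}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
The inequalities are Propositions~\ref{upper} and~\ref{lower}. With (\ref{rhos}) they give $\kappa_1\rho_0^{-3}\le\kappa(E)\le\kappa_1\rho_0^{-1}$, which proves (b). If $\rho_0<\infty$, then $\kappa(E)>0$, and Lemma~\ref{degree} shows that no $K_m(B_E)$ vanishes. The other half of (a) is Corollary~\ref{neccor}.

If $w$ is slowly varying, then $W(n)\sim nw_n$ by Karamata's theorem. So $\lambda(n)\sim1/w_n$ and $\lambda(2n)/\lambda(n)\to1$. This gives $\rho(2c)\le\rho(c)$ for every $c$. As $\rho$ is non-decreasing, it is constant, and (c) follows.
\end{proof}

Thus $\kappa(\ell_1)=\kappa_1$. The weight $w_n=1/(1+\log^*n)$ gives the same constant. On the other hand, if $w_n$ is the reciprocal of any fixed iterate of the logarithm for large $n$, then all the Bohr radii of degree at least two vanish.

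\begin{example}\label{abel}\rm
Define $\psi$ on $[1,\infty)$ by $\psi(t)=(t-1)/3$ for $1\le t\le4$ and $\psi(2^{2^t})=\psi(t)+1$. This function is increasing. It is also Lipschitz, because $t\mapsto2^{2^t}$ has derivative greater than $1$ on $[1,\infty)$. Consequently
$$
\psi(2t)-\psi(t)=\psi(\log_2\log_22t)-\psi(\log_2\log_2t)\to0 .
$$
For $\theta\in(0,1]$, the weight $w_n=\theta^{\psi(n)}$ is therefore slowly varying, and Theorem~\ref{lorentz} gives $\kappa(d(w,1))=\theta\kappa_1$. Here $\lambda(n)$ is comparable to $\theta^{-(\log^*n)/2}$, so the growth rate in Corollary~\ref{neccor}(a) cannot be improved.
\end{example}

We can now list the constants that occur in (\ref{BRS}).

\begin{theorem}\label{range}
Let $E$ be a complex Banach lattice.
\begin{itemize}
\item[(a)] If $E$ is finite dimensional, then $\kappa(E)=1$. Otherwise $\kappa(E)\le\kappa_1$, with equality for AL-spaces.
\item[(b)] Every number in $[0,\kappa_1]$ is the value of $\kappa$ on some space with a $1$-symmetric basis.
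\item[(c)] If $E$ is infinite dimensional and $\kappa_1<c<1$, there is a regular holomorphic function $f$ on a neighbourhood of $0$ with $r(f,0)=1$ and $|r|(f,0)=c$.
\end{itemize}
\end{theorem}

\begin{proof}
The finite dimensional statement is in \cite[Section 5]{BRS}. The rest of (a) follows from Theorems~\ref{extremal} and~\ref{lorentz}. For (b), use Example~\ref{abel} and, for the value $0$, the space $\ell_2$.

For (c) we argue as in \cite[Section 6]{BRS}. For infinitely many $m$ there is a regular $m$-homogeneous polynomial whose regular norm exceeds $c^{-m}$ times its norm. Join it to a positive polynomial by a path of non-zero polynomials in their linear span. Along the path we find, after normalizing, $P_m$ with $\|P_m\|=1$ and $\|P_m\|_r=c^{-m}$. The sum $f$ of these $P_m$ has the required radii, and it is regular holomorphic near $0$ by \cite[Section 4]{BRS}.
\end{proof}

The criterion of Theorem~\ref{lorentz}(a) also settles the case of Orlicz spaces. Let $\Phi$ be a strictly increasing Orlicz function with $\Phi(1)=1$, and let $h_\Phi$ be the closed span of the unit vectors in $\ell_\Phi$, with the Luxemburg norm. For this space $\lambda(n)=n\Phi^{-1}(1/n)$.

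\begin{corollary}
If $\sup_n\lambda(2^n)/\lambda(n)<\infty$, then $\inf_mK_m(B_{h_\Phi})>0$. Otherwise $K_m(B_{h_\Phi})=0$ for every $m\ge2$.
\end{corollary}

\begin{proof}
The second statement is Corollary~\ref{neccor}. For the first, choose $C$ with $\lambda(n^3)\le C\lambda(n)$ for all $n$, and put $w_n=1/\lambda(n)$. Since $\|\one_{[1,n]}\|_\Phi=nw_n\le W(n)$, summation by parts gives $\|z\|_\Phi\le\|z\|_{d(w,1)}$.

Conversely, let $\sum\Phi(z_n^*)\le1$ and put $t_n=\Phi^{-1}(n^{-3})=\lambda(n^3)/n^3$. If $z_n^*\ge t_n$, convexity gives $\Phi(z_n^*)\ge z_n^*/\lambda(n^3)\ge z_n^*w_n/C$. If $z_n^*<t_n$, then $z_n^*w_n\le Cn^{-3}$. Hence $\|z\|_{d(w,1)}\le3C$. So the two norms are equivalent, their functions $\lambda$ are comparable, and Theorem~\ref{lorentz}(a) applies.
\end{proof}

\section{Regular holomorphic functions on Tsirelson's space}

Every Lorentz space $d(w,1)$ with $\kappa>0$ contains $\ell_1$. In this section we show that a lattice with $\kappa>0$ need not do so.

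Let $E$ have a normalized $1$-unconditional basis and let $h\colon\N\to\N$. We say that $h$ is {\it admissible} for $E$ if there is a constant $C$ such that
\begin{equation}\label{adm}
\sum_j\|z_j\|\le C\Bigl\|\sum_jz_j\Bigr\|
\end{equation}
for every $n$ and every family of at most $h(n)$ disjoint vectors supported in $(n,\infty)$. Let $T$ denote Tsirelson's space in the form given by Figiel and Johnson. It is reflexive. By a theorem of Casazza and Odell, its norm is equivalent to the modified Tsirelson norm, which is defined with disjoint sets in place of successive ones \cite[Chapter~V]{CS}. Hence $h(n)=n$ is admissible for $T$. The next lemma is a stability property of a kind that is familiar for $T$.

\begin{lemma}\label{boost}
If $h(n)=n$ is admissible for $E$, then so is $h(n)=4^{n^n}$.
\end{lemma}

\begin{proof}
Let $C$ be the constant for $h(n)=n$, and suppose that $z$ is supported in $(n,2^nn]$. Applying (\ref{adm}) to the coordinates in each block $I_l=(2^ln,2^{l+1}n]$, $0\le l<n$, and then to the $n$ blocks, we get
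$$
\|z\|_1\le C\sum_l\|z\one_{I_l}\|\le C^2\|z\|.
$$
Given $2^n$ disjoint vectors supported in $(n,\infty)$, we cut each of them at $2^nn$. This shows that $h(n)=2^n$ is admissible, with constant $C^2+C$.

If $h(n)\ge n$ and $h$ is admissible, then $h\circ h$ is admissible with twice the constant. To see this, cut the vectors at $h(n)$ and note that at most $h(n)$ of the initial parts are non-zero. The lemma follows, since $4^{n^n}\le2^{2^{2^n}}$.
\end{proof}

\begin{theorem}\label{tsirelson}
If $h(n)=n$ is admissible for $E$, then $\inf_mK_m(B_E)>0$. In particular, $\kappa(T)>0$.
\end{theorem}

\begin{proof}
Let $h(n)=4^{n^n}$ and let $D\ge1$ be its constant in (\ref{adm}). Take $m$ so large that $h(m)\ge4m^3D^{m+1}+2$, and fix $1\le l\le m<N$. We consider $l$-linear forms $A$, not necessarily symmetric, on the span of $\{e_i:m<i\le N\}$. Let $\phi<\infty$ be the least constant such that
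$$
|A|(x_1,\dots,x_l)\le\phi\,\|A\|\prod\|x_j\|
$$
for all such $A$ and all positive $x_j$. We shall prove that
\begin{equation}\label{phi}
\phi\le2(\sqrt2D^2)^l .
\end{equation}

First let $y_1,\dots,y_l\ge0$ be supported in intervals $I_1,\dots,I_l$, any two of which are either disjoint or the same singleton. We claim that
\begin{equation}\label{sep}
|A|(y_1,\dots,y_l)\le(\sqrt2D)^l\|A\|\prod\|y_j\|.
\end{equation}
This is clear for $l=1$, and we use induction. Order the variables so that the intervals run from left to right. If $I_l$ is a singleton, apply the induction hypothesis to $A(\,\cdot\,,y_l)$. Otherwise there is $n\ge m$ such that $I_l\subset(n,N]$ and the other intervals lie in $(m,n]$. Divide $\C$ into four quadrants. Classify the points $i\in I_l$ according to the quadrants containing the numbers
$$
A(e_{i_1},\dots,e_{i_{l-1}},e_i),\qquad m<i_1,\dots,i_{l-1}\le n .
$$
There are at most $4^{n^{l-1}}\le h(n)$ classes $G$. Numbers $c_i$ in a single quadrant satisfy $\sum|c_i|\le\sqrt2\,|\sum c_i|$. Writing $A_G=A(\,\cdot\,,y_l\one_G)$, we therefore have
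$$
|A|(y_1,\dots,y_l)\le\sqrt2\sum_G|A_G|(y_1,\dots,y_{l-1}),\qquad\sum_G\|A_G\|\le D\|A\|\,\|y_l\|.
$$
The induction hypothesis now gives (\ref{sep}).

Next let $\|A\|\le1$ and let $x_1,\dots,x_l$ be positive vectors of norm at most $1$. Put $x=\sum x_j$ and $\eta=(2m^2D^m)^{-1}$. We divide $(m,N]$ into intervals from left to right. Take the longest interval, possibly empty, on which $x$ has norm at most $\eta$, take the next point as a singleton, and repeat. On each completed pair of intervals $x$ has norm greater than $\eta$. By (\ref{adm}) and the choice of $m$, there are at most $Dm/\eta=2m^3D^{m+1}$ such pairs. So the total number of intervals $J_r$ is at most $h(m)$, and $\sum_r\|x_j\one_{J_r}\|\le D$ for each $j$. We expand
$$
|A|(x_1,\dots,x_l)=\sum_{r_1,\dots,r_l}|A|(x_1\one_{J_{r_1}},\dots,x_l\one_{J_{r_l}}).
$$
The terms in which an interval other than a singleton is repeated have sum at most $\binom l2\eta D^{l-1}\phi\le\phi/2$. By (\ref{sep}), the remaining terms have sum at most $(\sqrt2D^2)^l$. Thus $\phi\le\phi/2+(\sqrt2D^2)^l$, which is (\ref{phi}).

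Finally, let $P$ be $m$-homogeneous on the span of $e_1,\dots,e_N$. Write $z=z'+z''$, where $z'$ consists of the first $m$ coordinates, and expand $P(z)=\sum_\beta(z')^\beta P_\beta(z'')$. There are at most $\binom{2m}{m}\le4^m$ multi-indices $\beta$. If $x\ge0$ and $\|x\|\le1$, Cauchy's inequalities show that the polynomial $(x')^\beta P_\beta$ in the variable $z''$ has norm at most $2^m\|P\|$. By polarization, its symmetric multilinear form has norm at most $(2e)^m\|P\|$. So (\ref{phi}) gives
$$
|P|(x)=\sum_\beta(x')^\beta|P_\beta|(x'')\le2\,(8\sqrt2\,eD^2)^m\|P\|.
$$
This bounds $\chi_m(E)$ for all large $m$, and Lemma~\ref{degree} covers the remaining degrees.
\end{proof}

Exponential bounds for $\chi_m$ lead to the convergence of monomial expansions. This is the mechanism behind Lempert's theorem for $\ell_1$ \cite{Lempert}, and a general criterion is given in \cite[Section 3]{Wang}. For completeness we include the short argument.

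\begin{corollary}
Let $E$ be Tsirelson's space, or a Lorentz space $d(w,1)$ or Orlicz space $h_\Phi$ with $\sup_n\lambda(2^n)/\lambda(n)<\infty$. Then every holomorphic function on an open subset of $E$ is regular holomorphic. On a solid open set, the monomial expansion at $0$ converges absolutely to the function at every point.
\end{corollary}

\begin{proof}
Let $c=\inf_mK_m(B_E)>0$. Every continuous $m$-homogeneous polynomial is regular, with $\|P\|_r\le c^{-m}\|P\|$. This gives the first statement.

Let $f$ be holomorphic on a solid open set $U$ and let $0\le x\in U$. Choose $\theta>1$ with $\theta x\in U$. The set $K=\{z:|z|\le\theta x\}$ is compact, so there are $\delta,M>0$ such that $K+\delta B_E\subset U$ and $|f|\le M$ on this set. Write $z=z'+z''$, where $z'$ consists of the first $n$ coordinates and $n$ is chosen so that $\|x''\|\le c\delta/2$. Expand $f(z)=\sum_{\beta,l}(z')^\beta P_{\beta,l}(z'')$, with $P_{\beta,l}$ homogeneous of degree $l$. Cauchy's inequalities give $\theta^{|\beta|}(x')^\beta\delta^l\|P_{\beta,l}\|\le M$. Hence
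$$
\sum_{\beta,l}(x')^\beta|P_{\beta,l}|(x'')\le M\sum_{\beta\in\N_0^n}\sum_{l\ge0}\theta^{-|\beta|}2^{-l}<\infty .
$$
So the monomial expansion converges absolutely wherever $|z|\le x$. It agrees with $f$ at the finitely supported points of this set, and therefore at all of them by continuity and dominated convergence.
\end{proof}

\section{$\ell_1$-sums of Banach lattices}

Although the condition $\kappa(E)>0$ does not single out the AL-spaces, a stable version of it does.

\begin{theorem}\label{sums}
A Banach lattice $E$ is lattice isomorphic to an AL-space if and only if $\kappa(\ell_1(E))>0$.
\end{theorem}

\begin{proof}
If $E$ is lattice isomorphic to an AL-space, then so is $\ell_1(E)$, and Theorem~\ref{range} applies.

For the converse, let $u_1,\dots,u_N\in B_{E'}^+$ be non-zero and disjoint. Put $a=\|\sum u_i\|$ and $Uz=(u_i(z))$, so that $\|Uz\|_2^2\le\|Uz\|_\infty\|Uz\|_1\le a\|z\|^2$. The unit sphere of $\ell_2^N$ has a $1/(2m)$-net with at most $(1+4m)^{2N}$ points. Applying (\ref{hoef}) to all $m$-tuples from this net, we find an $m$-linear form $B$ on $\ell_2^N$, with all coefficients $\pm1$, such that
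$$
\|B\|\le8\sqrt{Nm\log(1+4m)}.
$$
Define $P$ on $\ell_1(E)$ by $P((z_j))=B(Uz_1,\dots,Uz_m)$. Then $\|P\|\le\|B\|\,a^{m/2}m^{-m}$. We apply Lemma~\ref{quot} to the $mN$ disjoint functionals $(z_j)\mapsto u_i(z_j)$, and evaluate $|P|$ at vectors whose first $m$ entries equal $x/m$, with $x\in B_E^+$. This gives $\|P\|_r\ge(a/m)^m$. Letting $m\to\infty$, we obtain $\kappa(\ell_1(E))\le a^{-1/2}$.

So $\Lambda_E$ is bounded when $\kappa(\ell_1(E))>0$. By (\ref{Lambda}), the expression
$$
\sup\Bigl\{\sum\|x_i\|:|z|=\sum x_i,\ x_i\ge0\Bigr\}
$$
then defines an equivalent lattice norm on $E$. It is additive on the positive cone, by the Riesz decomposition property.
\end{proof}

In particular $\kappa(\ell_1(T))=0$, whereas $\kappa(T)>0$. Since the dual of $\ell_1(T)$ is $\ell_\infty(T')$, condition (\ref{R}) passes from $T$ to $\ell_1(T)$. Thus (\ref{R}), which decides whether $\kappa$ is positive for Lorentz and Orlicz spaces, does not do so for all lattices. We do not know a geometric condition that is both necessary and sufficient in general, nor the exact value of $\kappa(T)$.

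\begin{thebibliography}{99}

\bibitem{BRS} C. Boyd, R. A. Ryan and N. Snigireva, \emph{Holomorphic functions on complex Banach lattices}, arXiv:2310.03910.

\bibitem{BB} Q. Bu and G. Buskes, \emph{Polynomials on Banach lattices and positive tensor products}, J. Math. Anal. Appl. \textbf{388} (2012), 845--862.

\bibitem{CL} D. I. Cartwright and H. P. Lotz, \emph{Some characterizations of AM- and AL-spaces}, Math. Z. \textbf{142} (1975), 97--103.

\bibitem{CS} P. G. Casazza and T. J. Shura, \emph{Tsirelson's Space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{DGM} A. Defant, D. Garc\'{\i}a and M. Maestre, \emph{Bohr's power series theorem and local Banach space theory}, J. Reine Angew. Math. \textbf{557} (2003), 173--197.

\bibitem{DK} A. Defant and N. Kalton, \emph{Unconditionality in spaces of $m$-homogeneous polynomials}, Q. J. Math. \textbf{56} (2005), 53--64.

\bibitem{DMP} A. Defant, M. Maestre and C. Prengel, \emph{Domains of convergence for monomial expansions of holomorphic functions in infinitely many variables}, J. Reine Angew. Math. \textbf{634} (2009), 13--49.

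\bibitem{Erdos} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{GR} B. C. Grecu and R. A. Ryan, \emph{Polynomials on Banach spaces with unconditional bases}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1083--1091.

\bibitem{Krivine} J.-L. Krivine, \emph{Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es}, Ann. of Math. \textbf{104} (1976), 1--29.

\bibitem{Lempert} L. Lempert, \emph{The Dolbeault complex in infinite dimensions II}, J. Amer. Math. Soc. \textbf{12} (1999), 775--793.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MN} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.

\bibitem{Pisier} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.

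\bibitem{Wang} Z. Wang, \emph{Domains of monomial convergence in Banach sequence spaces}, arXiv:2610.08873.

\end{thebibliography}

\end{document}
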